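\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{lemma}[proposition]{\textbf{Lemma}}
\newtheorem{theorem}[proposition]{\textbf{Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{\textbf{Definition}}
\newtheorem{remark}[proposition]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\gf}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathcal A}
\newcommand{\NS}{\mathcal A_{\rm NS}}
\newcommand{\sG}{\mathcal G}
\newcommand{\sM}{\mathcal M}
\newcommand{\sD}{\mathcal D}
\newcommand{\sT}{\mathcal T}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[The Nahm--Schmid moduli space]{The Nahm--Schmid moduli space\\ and initial value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bielawski, Rom\~ao and R\"oser that the moduli space of solutions to the Nahm--Schmid equations on a compact interval is diffeomorphic to $G\times\gf^3$ and is hypersymplectic away from its degeneracy locus. The proof uses initial value problems, one integration by parts, and a chart in which the symplectic forms are constant to first order.
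\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypersymplectic structures, introduced by Hitchin \cite{Hi90}, are what hyperk\"ahler structures become when the quaternions are replaced by the split quaternions and the metric is allowed to be indefinite.

\begin{definition}
A \emph{hypersymplectic structure} on a manifold $M^{4k}$ consists of a metric $g$ of signature $(2k,2k)$ and skew-adjoint endomorphisms $I,S,T$ of ${\rm T}M$, parallel for the Levi-Civita connection, such that
\begin{equation}\label{rel}
-I^2=S^2=T^2=1,\qquad T=IS=-SI.
\end{equation}
\end{definition}

For $Q\in\{I,S,T\}$ put $\omega_Q=g(Q\cdot,\cdot)$. If bilinear forms are regarded as maps ${\rm T}M\to{\rm T}^*M$, then $\omega_Q=gQ$, and \eqref{rel} gives the pointwise identities
\begin{equation}\label{recover}
I=\omega_T^{-1}\omega_S,\qquad S=\omega_T^{-1}\omega_I,\qquad T=IS,\qquad g=\omega_S S.
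\end{equation}

Many examples are quotients \cite{Hi90}, in the manner of \cite{HKLR}. Since the metric is indefinite, one must discard the \emph{degeneracy locus}, where its restriction to the group orbits is degenerate. Bielawski, Rom\~ao and R\"oser \cite{BRR}, continuing work of Matsoukas \cite{Mat}, carried out this construction for the Nahm--Schmid equations on $[0,1]$ with compact gauge group $G$. They showed that the moduli space is $G\times\gf^3$ and that the complement of the degeneracy locus is open and hypersymplectic \cite[Theorems 3.4 and 3.14]{BRR}. The purpose of this note is to prove both statements by a more elementary argument.

The proof in \cite{BRR} establishes properness of the gauge action, constructs slices, and inverts a second order operator by Fredholm theory. It then appeals to Kronheimer's treatment of Nahm's equations \cite{Kr}, which constructs a Coulomb slice and leaves the integrability of the structure to an argument of Hitchin \cite{Hi87}. A recent detailed account for Nahm's equations on graphs \cite{Mai} also uses Fredholm theory and Coulomb slices. The last step can instead be done by projecting the ambient connection, as in \cite{Bie}, once properness and an infinite-dimensional orthogonal splitting have been established.

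We need no compactness argument, Coulomb slice, Green operator or integrability criterion. The horizontal vectors at a solution form the solution space $H$ of a first order linear system, so they are determined by their values at either end of the interval. This is enough to identify $H$ with the tangent space and to show that the metric is non-degenerate on it. Varying the initial data in the directions of $H$ then gives a chart in which the three $2$-forms have vanishing first derivatives at the centre. By \eqref{recover}, this makes $I,S,T$ parallel.

Several ingredients come from earlier work. The conservation law and the map to $G\times\gf^3$ are those of \cite{BRR} (see also \cite{Mat,DS}). The invariance of $H$ under the three endomorphisms is Kronheimer's observation in the Nahm case, and its dimension is counted by linear ODE theory in \cite{Mai}. Normal coordinates were used to study the K\"ahler and hyperk\"ahler structures of instanton moduli spaces by Itoh \cite{It87,It88}, who obtained them from the Kuranishi map. The simplifications offered here are the endpoint argument of Proposition~\ref{key} and the construction of the chart from initial data and a projection of finite rank.

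Section~\ref{sec:eq} parametrises the solutions by their initial data. Section~\ref{sec:mod} passes to the quotient and proves the two statements above, as Theorems~\ref{manifold} and~\ref{main}.

\section{The Nahm--Schmid equations as an initial value problem}\label{sec:eq}

Let $G$ be a compact Lie group, realised as a group of matrices, and let $\langle\cdot,\cdot\rangle$ be an invariant inner product on its Lie algebra $\gf$. The moduli space depends only on the identity component, so we take $G$ to be connected. Put $U=[0,1]$ and $\sA=C^1(U,\gf)^4$. We write $\NS$ for the set of $\sT=(T_0,T_1,T_2,T_3)\in\sA$ satisfying the \emph{Nahm--Schmid equations}
\begin{equation}\label{NS}
\begin{aligned}
\dot T_1+[T_0,T_1]&=-[T_2,T_3],\\
\dot T_2+[T_0,T_2]&=[T_3,T_1],\\
\dot T_3+[T_0,T_3]&=[T_1,T_2].
\end{aligned}
\end{equation}
Their linearisation at $\sT$ is
\begin{equation}\label{lin}
\begin{aligned}
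\dot X_1+[T_0,X_1]+[X_0,T_1]+[T_2,X_3]+[X_2,T_3]&=0,\\
\dot X_2+[T_0,X_2]+[X_0,T_2]-[T_3,X_1]-[X_3,T_1]&=0,\\
\dot X_3+[T_0,X_3]+[X_0,T_3]-[T_1,X_2]-[X_1,T_2]&=0.
\end{aligned}
\end{equation}

We shall use the usual existence and uniqueness theory for ordinary differential equations, including smooth dependence on parameters in the following form. If $F$ is a polynomial map, the solution $y\in C^2(U,\R^b)$ of $\dot y=F(f(t),y)$, $y(0)=y_0$, is a smooth function of $(f,y_0)\in C^1(U,\R^a)\times\R^b$ on the open set where it exists throughout $U$.

The \emph{initial data} of a quadruple are given by the bounded linear map
$$c:\sA\to E:=C^1(U,\gf)\times\gf^3,\qquad c(\sT)=\bigl(T_0,T_1(0),T_2(0),T_3(0)\bigr).$$

\begin{proposition}\label{cauchy}
The set $\NS$ is a smooth submanifold of $\sA$, and $c:\NS\to E$ has a smooth inverse $\Sigma$. The tangent space $Z_\sT$ to $\NS$ at $\sT$ is the space of solutions of \eqref{lin}.
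\end{proposition}

\begin{proof}
Fix $T_0$ and regard \eqref{NS} as an equation for $(T_1,T_2,T_3)$. Invariance of the inner product gives
$$\frac{\dd}{\dd t}\bigl(2\|T_1\|^2+\|T_2\|^2+\|T_3\|^2\bigr)=(-4+2+2)\langle T_1,[T_2,T_3]\rangle=0,$$
so solutions cannot blow up. Each $e\in E$ is therefore the initial data of exactly one $\Sigma(e)\in\NS$, and $\Sigma:E\to\sA$ is smooth. Viewing elements of $\gf^3$ as constant functions, we have $\sA=E\oplus\ker c$, and $\NS$ is the graph of $e\mapsto\Sigma(e)-e$. Finally, $\dd\Sigma_e(e')$ solves \eqref{lin} with initial data $e'$, and a solution of \eqref{lin} is determined by its initial data.
\end{proof}

\section{The moduli space over the unit interval}\label{sec:mod}

\subsection{Smooth structure}
The Banach Lie group $\sG=C^2(U,G)$ acts on $\sA$, preserving $\NS$, by
$$u.\sT=(uT_0u^{-1}-\dot uu^{-1},\,uT_1u^{-1},\,uT_2u^{-1},\,uT_3u^{-1}).$$
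Let $\sG_0$ be the subgroup defined by $u(0)=1$, and $\sG_{00}$ the subgroup defined by $u(0)=u(1)=1$. The \emph{moduli space} is $\sM=\NS/\sG_{00}$. For $\sT\in\NS$, let $u_\sT\in\sG_0$ be the solution of $\dot u=-T_0u$, and set
$$\Psi(\sT)=\bigl(u_\sT(1),T_1(0),T_2(0),T_3(0)\bigr)\in G\times\gf^3.$$

\begin{theorem}\label{manifold}
The map $\Psi:\NS\to G\times\gf^3$ is a smooth principal $\sG_{00}$-bundle. In particular, $\sM$ is a smooth manifold diffeomorphic to $G\times\gf^3$.
\end{theorem}

\begin{proof}
The map $T_0\mapsto u_\sT$ is a diffeomorphism $C^1(U,\gf)\to\sG_0$, with inverse $u\mapsto-\dot uu^{-1}$. Proposition~\ref{cauchy} thus identifies $\NS$ with $\sG_0\times\gf^3$. In this description $v\in\sG_{00}$ acts by $u\mapsto vu$ on the first factor and trivially on the second, and $\Psi$ is evaluation of the first factor at $t=1$.

Evaluation $\sG_0\to G$ is a surjective homomorphism with kernel $\sG_{00}$. Through any $u\in\sG_0$ it has a smooth local section $s$, which sends ${\rm e}^{a}u(1)$, for small $a\in\gf$, to the path ${\rm e}^{ta}u(t)$. The map $(v,\gamma)\mapsto v\,s(\gamma)$ is then an equivariant local trivialisation, with smooth inverse $w\mapsto\bigl(w\,s(w(1))^{-1},w(1)\bigr)$.
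\end{proof}

From now on we regard $\Psi$ as the quotient map $\NS\to\sM$. Differentiating the action of $\sG$ at a solution $\sT$ gives, for \emph{every} $\xi\in C^2(U,\gf)$, a vector
$$X^\xi=\bigl(-\dot\xi+[\xi,T_0],\,[\xi,T_1],\,[\xi,T_2],\,[\xi,T_3]\bigr)\in Z_\sT.$$
By Theorem~\ref{manifold}, $\dd\Psi$ maps $Z_\sT$ onto ${\rm T}_{\Psi(\sT)}\sM$ with kernel
$$V_\sT=\{X^\xi\ |\ \xi(0)=\xi(1)=0\}.$$
We omit the subscript $\sT$ when the solution is fixed.

\subsection{The three $2$-forms}
Put $(\eta_0,\eta_1,\eta_2,\eta_3)=(1,1,-1,-1)$, and equip $\sA$ with the constant tensors
\begin{equation}\label{flat}
\begin{aligned}
g(X,Y)&=\int_0^1\sum_{i=0}^3\eta_i\langle X_i,Y_i\rangle\,\dd t,\\
IX&=(X_1,-X_0,-X_3,X_2),\\
SX&=(X_2,X_3,X_0,X_1),\\
TX&=(X_3,-X_2,-X_1,X_0).
\end{aligned}
\end{equation}
The endomorphisms are skew-adjoint and satisfy \eqref{rel}. A gauge transformation acts on tangent vectors by pointwise conjugation, so it preserves \eqref{flat} and the forms $\omega_Q=g(Q\cdot,\cdot)$.

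Fix $\sT\in\NS$ and define
$$DX=\dot X_0+[T_0,X_0]+[T_1,X_1]-[T_2,X_2]-[T_3,X_3].$$
The left-hand sides of \eqref{lin} are $D(IX)$, $D(SX)$ and $D(TX)$, in that order. Integration by parts gives
\begin{equation}\label{green}
g(X^\xi,Y)=\langle\xi(0),Y_0(0)\rangle-\langle\xi(1),Y_0(1)\rangle+\int_0^1\langle\xi,DY\rangle\,\dd t
\end{equation}
for all $\xi\in C^2(U,\gf)$ and $Y\in\sA$. In particular, the $g$-orthogonal complement of $V$ in $\sA$ is $V^\perp=\ker D$.

\begin{lemma}\label{descend}
For each $Q\in\{I,S,T\}$ we have $\omega_Q(Z,V)=0$, and there is a unique smooth $2$-form $\bar\omega_Q$ on $\sM$ with $\Psi^*\bar\omega_Q=\omega_Q|_{\NS}$.
\end{lemma}

\begin{proof}
If $X\in Z$, then $QX\in\ker D=V^\perp$, which is the first claim. The invariant form $\omega_Q|_{\NS}$ therefore descends to $\sM$. The result is smooth, being locally the pull-back of $\omega_Q$ by a smooth section of $\Psi$.
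\end{proof}

\subsection{The degeneracy locus}

\begin{definition}
The \emph{degeneracy locus} is $\sD=\{\sT\in\NS\ |\ V_\sT\cap V_\sT^\perp\neq0\}$, and $\sM^0=(\NS\setminus\sD)/\sG_{00}$.
\end{definition}

The set $\sD$ is gauge invariant because $g$ is. It does not contain any solution with $T_2=T_3=0$, since $g$ is then positive definite on $V$. In particular $\sM^0$ is not empty.

The \emph{horizontal space} at $\sT$ is
\begin{equation}\label{H}
H=Z\cap V^\perp=\{X\in\sA\ |\ DX=D(IX)=D(SX)=D(TX)=0\}.
\end{equation}
It is preserved by $I,S,T$, since $\{\pm1,\pm I,\pm S,\pm T\}$ is a group. Moreover, the four equations in \eqref{H} express $\dot X_0,\dot X_1,\dot X_2,\dot X_3$ linearly in terms of $X$. Hence
\begin{equation}\label{ev}
\text{for each $t\in U$, the map $H\to\gf^4$, $X\mapsto X(t)$, is an isomorphism.}
\end{equation}

\begin{proposition}\label{key}
For $\sT\in\NS$ the following are equivalent:
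\begin{itemize}
\item[(a)] $\sT\notin\sD$;
\item[(b)] $\dd\Psi:H\to{\rm T}_{\Psi(\sT)}\sM$ is an isomorphism;
\item[(c)] $\bar\omega_I$ is non-degenerate at $\Psi(\sT)$.
\end{itemize}
When they hold, $g$ is non-degenerate on $H$.
\end{proposition}

\begin{proof}
Since $V\subset Z$, the kernel of $\dd\Psi|_H$ is $V\cap H=V\cap V^\perp$. By \eqref{ev}, $\dim H=4\dim G=\dim\sM$. Thus (a) and (b) are equivalent.

Assume (b), so that $Z=H\oplus V$, and let $Y\in H$ be orthogonal to $H$. As $Y$ is also orthogonal to $V$, it is orthogonal to all of $Z$, and in particular to $X^\xi$ with $\xi(t)=ta$, for any $a\in\gf$. By \eqref{green}, $Y_0(1)=0$. The vectors $IY,SY,TY$ also lie in $H$ and are orthogonal to $H$, so the same argument gives $Y_1(1)=Y_2(1)=Y_3(1)=0$. By \eqref{ev}, $Y=0$. Hence $g$ and $\omega_I$ are non-degenerate on $H$, and (c) follows.

Assume that (a) fails, and choose $0\neq X\in V\cap H$. Elements of $V$ have their last three components equal to zero at $t=0$, so $X_0(0)\neq0$ by \eqref{ev}. Then $SX\in H$ has $(SX)_2(0)\neq0$, whence $SX\notin V$ and $\dd\Psi(SX)\neq0$. But $\omega_I(SX,Y)=\omega_T(X,Y)=0$ for all $Y\in Z$, by Lemma~\ref{descend}. So (c) fails.
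\end{proof}

\subsection{The hypersymplectic structure}

\begin{theorem}\label{main}
The set $\sM^0$ is open in $\sM\cong G\times\gf^3$ and is a smooth hypersymplectic manifold. For $\sT\in\NS\setminus\sD$, the map $\dd\Psi$ identifies ${\rm T}_{\Psi(\sT)}\sM^0$ with the space $H$ of solutions of \eqref{lin} which satisfy
$$\dot X_0+[T_0,X_0]+[T_1,X_1]-[T_2,X_2]-[T_3,X_3]=0,$$
and the hypersymplectic structure is the restriction of \eqref{flat} to $H$.
\end{theorem}

\begin{proof}
By Proposition~\ref{key}, $\sM^0$ is the set where the smooth form $\bar\omega_I$ is non-degenerate, so it is open. The same proposition allows us to transport \eqref{flat} from $H$ to ${\rm T}_{\Psi(\sT)}\sM^0$. We obtain a non-degenerate metric $\bar g$ and skew-adjoint endomorphisms $\bar I,\bar S,\bar T$ satisfying \eqref{rel}, whose associated $2$-forms are the $\bar\omega_Q$. By \eqref{recover}, these tensors are independent of the representative $\sT$ and are smooth on $\sM^0$. The signature is split, because $\bar g(\bar S\cdot,\bar S\cdot)=-\bar g$.

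It remains to show that $\bar I,\bar S,\bar T$ are parallel. Fix $\sT\notin\sD$, with horizontal space $H$, and define
$$\sigma:H\to\NS,\qquad \sigma(w)=\Sigma\bigl(c(\sT+w)\bigr).$$
Then $\sigma(0)=\sT$. Since $\Sigma\circ c$ is the identity on $\NS$ and $H\subset Z$, the derivative $\dd\sigma_0$ is the inclusion of $H$. By Proposition~\ref{key}(b), $\Psi\circ\sigma$ parametrises a neighbourhood of $\Psi(\sT)$.

As $H$ is finite-dimensional and non-degenerate, there is a bounded $g$-orthogonal projection $P:\sA\to H$. The map $w\mapsto x=P(\sigma(w)-\sT)$ from $H$ to itself has the identity as its derivative at $0$, so we may use $x$ as a coordinate in place of $w$. In this coordinate,
$$\sigma=\sT+x+r(x),\qquad r(x)\in H^\perp,\qquad \dd r_0=0.$$
Because $QH=H$, the spaces $H$ and $H^\perp$ are also $\omega_Q$-orthogonal. So the cross terms vanish in $(\Psi\circ\sigma)^*\bar\omega_Q=\sigma^*\omega_Q$, and for $X,Y\in H$ we get
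$$(\sigma^*\omega_Q)_x(X,Y)=\omega_Q(X,Y)+\omega_Q(\dd r_xX,\dd r_xY)=\omega_Q(X,Y)+O(|x|^2),$$
where $|\cdot|$ is any norm on $H$.

Thus the coefficients of $\bar\omega_I,\bar\omega_S,\bar\omega_T$ in the chart $x$ have vanishing first derivatives at $0$. By \eqref{recover}, so do those of $\bar g,\bar I,\bar S,\bar T$. The Christoffel symbols of $\bar g$ therefore vanish at $0$, and $\nabla\bar I=\nabla\bar S=\nabla\bar T=0$ at $\Psi(\sT)$. This point of $\sM^0$ was arbitrary.
\end{proof}

\begin{remark}
1. By Proposition~\ref{key}(c), the structure does not extend continuously, as a non-degenerate structure, to any point of $\sM\setminus\sM^0$.

2. Substituting $X^\xi$ into $D$ gives
$$-DX^\xi=\ddot\xi+2[T_0,\dot\xi]+[\dot T_0,\xi]+\sum_{i=0}^3\eta_i[T_i,[T_i,\xi]].$$
Since $V^\perp=\ker D$, the locus $\sD$ is where this operator annihilates some $\xi\neq0$ with $\xi(0)=\xi(1)=0$. This is the description of $\sD$ in \cite{Mat,BRR}. The proof above does not require the operator to be inverted.
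\end{remark}

\end{document}
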